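\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sm}{\setminus}
\newcommand{\qed}{\hfill$\blacksquare$}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The distinguishing extension number of $\R^2$ is $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Color the plane red and blue, leaving blank a set $W$ that does not lie on a line. We prove that if $|W|\geq 6$, then the blanks can be filled so that no nontrivial isometry preserves the coloring, with one possible exception: $W$ may consist of the vertices and the center of a regular pentagon. Hence $\ext_D(\R^2,E(2))=7$, as conjectured by Ferrara, Gethner, Hartke, Stolee, and Wenger. This number was not previously known to be finite. We also settle the remaining problems in Lombardi's paper on the subject. We show that $\ext_D(\R^2,SE(2))=4$, and that the replacement number of $\R^n$ is $3$ for $n=2$ and infinite for $n\geq 3$. Finally, a set $W\subset S^2$ with trivial pointwise stabilizer has the precoloring extension property if and only if $2^{|W|}>2^{\aleph_0}$.
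\end{abstract}

\section{Introduction}
Suppose that a group $\Gamma$ acts faithfully on a set $X$. A coloring of $X$ is \textit{distinguishing} if no nonidentity element of $\Gamma$ preserves it, and $D_\Gamma(X)$ is the least number of colors in such a coloring. This parameter is due to Albertson and Collins [1] for graphs and to Tymoczko [9] for general actions. We study isometry groups of Euclidean spaces and spheres, where $D_\Gamma(X)=2$, so all colorings below use two colors. We write $E(n)$ for the isometry group of $\R^n$, $SE(n)$ for its orientation-preserving subgroup, and $\cc=2^{\aleph_0}$.

Ferrara, Gethner, Hartke, Stolee, and Wenger [3] asked how many points one must control in order to make a coloring distinguishing when an adversary colors all the others. We use the notation of [6].

\textbf{Definition.} Let $W\subset X$ have trivial pointwise stabilizer in $\Gamma$. The \textit{precoloring extension property} $P(W,\Gamma)$ says that each coloring of $X\sm W$ extends to a distinguishing coloring of $X$. The \textit{distinguishing extension number} $\ext_D(X,\Gamma)$ is the least $m$ such that $P(W,\Gamma)$ holds for all such $W$ with $|W|\geq m$.

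It is shown in [3] that $\ext_D(\R,E(1))=4$. Lombardi [6] proved that $\ext_D(S^1,O(2))=6$, and that the extension number is infinite for $\R^n$ with $n\geq 3$ and for $S^n$ with $n\geq 2$. Among Euclidean spaces and spheres, this leaves only the plane.

\textbf{Conjecture} [3]. $\ext_D(\R^2,E(2))=7$.

The lower bound comes from a \textit{centered pentagon}, by which we mean the five vertices of a regular pentagon together with its center. Every coloring of these six points is preserved by a reflection, so a monochromatic precoloring of their complement has no distinguishing extension. The best upper bounds we know of concern subgroups of $E(2)$.

\textbf{Theorem} [6]. \textit{$\ext_D(\R^2,O(2))=7$ and $\ext_D(\R^2,SE(2))<\infty$.}

The finiteness of $\ext_D(\R^2,E(2))$ is Conjecture 5.1 of [6]. We prove the conjecture of [3] in full, and show that the extremal configuration is unique. A subset of the plane has trivial pointwise stabilizer in $E(2)$ exactly when it is not collinear.

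\textbf{Theorem 1.} \textit{Let $W\subset\R^2$ be a noncollinear set with $|W|\geq 6$. Then $P(W,E(2))$ holds if and only if $W$ is not a centered pentagon. In particular, $\ext_D(\R^2,E(2))=7$.}

The same method proves Conjecture 5.2 of [6].

\textbf{Theorem 2.} \textit{$\ext_D(\R^2,SE(2))=4$.}

Lombardi also defined the \textit{replacement number} $R(X,\Gamma)$, the least $m$ such that every coloring can be made distinguishing by changing at most $m$ freely chosen points. Conjecture 5.4 of [6] predicts that $R(\R^n,E(n))$ is always finite. This is true in the plane and false in every higher dimension.

\textbf{Theorem 3.} \textit{$R(\R^2,E(2))=3$. For $n\geq 3$, there is a coloring of $\R^n$ that cannot be made distinguishing by changing countably many points, so $R(\R^n,E(n))=\infty$.}

On $S^2$, the extension property fails for every countable $W$ [6, Theorem 4], and Question 5.3 of [6] asks whether it can fail for an uncountable $W$. We give an exact criterion.

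\textbf{Theorem 4.} \textit{Let $\Gamma$ be $SO(3)$ or $O(3)$, and let $W\subset S^2$ have trivial pointwise stabilizer in $\Gamma$. Then $P(W,\Gamma)$ holds if and only if $2^{|W|}>\cc$.}

Thus the answer to that question is positive exactly when $2^{\aleph_1}=2^{\aleph_0}$. This equality fails under the continuum hypothesis (CH) and holds under Martin's axiom with the negation of CH (see [5]), so the question is independent of ZFC.

To prove Theorem 1, we study the group of isometries that preserve a coloring up to finitely many errors. This group either fixes a point, or resembles a frieze group, or is large enough to reduce the problem to one about finite sets. For finite sets, the smallest enclosing disc supplies a center. Almost invariant sets have been used in a similar spirit for Sierpi\'nski's problem on removable points; see Straus [8] and Bier, de Cornulier, and S{\l}anina [2]. Section 2 treats symmetries with a common center, Section 3 proves Theorem 1, and Sections 4 and 5 prove the other theorems. The only result we quote, apart from textbook facts, is the existence of large free subgroups of $SO(3)$, which is used in Section 5.2.

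\section{Symmetries with a common center}
\subsection{Preliminaries}
A coloring takes the values $1$ (red) and $0$ (blue). We identify a set with the coloring in which exactly its points are red. A \textit{symmetry} of a coloring or a set is a \textit{nonidentity} isometry that preserves it. We write $c^S$ for the result of switching the colors of $c$ on $S$, and $c^x$ for $c^{\{x\}}$. To \textit{recolor} $V$ is to pass to some $c^S$ with $S\subset V$. Thus $P(W,\Gamma)$ fails exactly when there is a coloring $c$ such that every $c^S$ with $S\subset W$ has a symmetry in $\Gamma$. The property $P$ passes to supersets.

In this section $o$ is a point of the plane, and $O(2)$ is the group of isometries fixing $o$. The reflection in a line $\ell$ is $\tau_\ell$, and $\ell$ is a \textit{mirror} of a group $K$ if $\tau_\ell\in K$. A \textit{Klein group} is the group generated by the reflections in two perpendicular lines. Note that a subgroup of $O(2)$ with no nontrivial rotation has order at most $2$.

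The next lemma is a commutation argument that appears throughout [6].

\textbf{Lemma 2.1.1.} \textit{Let $K\leq O(2)$, let $c$ be a coloring of a $K$-invariant set, and let $x\neq o$ be a point of that set. If a nontrivial rotation $\rho\in K$ preserves $c$, then every $h\in K$ that preserves $c^x$ fixes $x$.}

\textbf{Proof.} Suppose that $hx\neq x$. Then $c(hx)=c^x(hx)=c^x(x)\neq c(x)$. Put $z=h\rho x=\rho^{\pm1}hx$. We have $c(z)=c(hx)\neq c(x)$, so $z\neq x$. Since also $\rho x\neq x$, we get $c(z)=c^x(z)=c^x(\rho x)=c(\rho x)=c(x)$, a contradiction. \qed

\textbf{Lemma 2.1.2.} \textit{Let $K\leq O(2)$, and let $c$ be a coloring of the plane.}

\textit{(i) If $K$ is finite and $x$ has trivial stabilizer in $K$, then $c$ or $c^x$ has no symmetry in $K$.}

\textit{(ii) If $x,y\neq o$ lie in different $K$-orbits, then $\{x,y\}$ can be recolored so that every symmetry in $K$ fixes both $x$ and $y$.}

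\textit{(iii) If $K$ is a Klein group, then any set $V$ can be recolored so that every symmetry in $K$ fixes $V$ pointwise.}

\textbf{Proof.} (i) Suppose that both colorings have a symmetry in $K$. By Lemma 2.1.1, neither symmetry is a rotation. A reflection in $K$ has no fixed point in the orbit $Kx$, so both colorings have an even number of red points in $Kx$. This is impossible.

(ii) We follow the proof of [6, Theorem 3.1]. By Lemma 2.1.1, we can color $x$ so that the restriction $c_1$ of the coloring to $Kx$ is preserved by no nontrivial rotation in $K$. If $c_1$ has no symmetry in $K$, we are done. Otherwise it has exactly one, a reflection $\tau$. If $\tau$ fixes $x$ and $y$, we are done. If $\tau$ moves $y$, give $y$ the color opposite to that of $\tau y$.

It remains to treat the case where $\tau$ fixes $y$ and moves $x$. Then $c_1^x$ is not preserved by $\tau$, nor, by Lemma 2.1.1, by a nontrivial rotation in $K$. So $c_1^x$ has at most one symmetry in $K$. If there is one, it is a reflection other than $\tau$, so it moves $y$, and we break it by coloring $y$ as before.

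(iii) We may assume that $V\not\subset\{o\}$. If $V$ has a point on neither mirror, use (i). If $V\sm\{o\}$ meets both mirrors, use (ii). Otherwise $V$ lies in one mirror $\ell$. Give some $y\in V\sm\{o\}$ the color opposite to that of its antipode. The only possible symmetry in $K$ is then $\tau_\ell$. \qed

\subsection{Extending precolorings on a circle}
Call a subset of a circle \textit{balanced} if it lies in no open semicircle. Without its last clause, the following proposition is essentially [6, Theorem 2.4.4]. We need that clause, and we give a new, short proof.

\textbf{Proposition 2.2.1.} \textit{Let $c$ be a coloring of a circle centered at $o$. Let $V$ be a finite set of at least five red points that is not the vertex set of a regular pentagon. Then there is $S\subset V$ such that $c^S$ has no symmetry in $O(2)$, and either $|S|\leq 1$ or the red set of $c^S$ is balanced.}

\textbf{Proof.} Identify the circle with $\R/\Z$. We may assume that $c$ and all the $c^x$ with $x\in V$ have symmetries.

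\textbf{Step 1.} \textit{There is a point $f$ with the following property. Let $c^*$ be $c$ with $f$ made red, and let $\Lambda$ be the group generated by the differences $x-f$ for $x\in V$. Then $c^*$ is invariant under rotation by $2\Lambda$. Moreover, either $f\in V$ or $f$ is blue in $c$.}

Suppose first that $c$ has a rotational symmetry. For $x\in V$, Lemma 2.1.1 shows that the symmetry of $c^x$ is $z\mapsto 2x-z$. This reflection fixes $x$, so it also preserves $c$. Composing two such reflections, we see that $c$ is invariant under rotation by $2(x-y)$ for all $x,y\in V$. So any $f\in V$ works.

Otherwise $c$ has exactly one symmetry, which we may take to be $z\mapsto -z$. The set $V_0=\{x\in V:2x\neq 0\}$ has at least three elements. For $x\in V_0$, Lemma 2.1.1 shows that $c^x$ has no rotational symmetry, so it has a symmetry $z\mapsto d_x-z$. Here $d_x\neq 0$, since $z\mapsto -z$ does not preserve $c^x$. Also $f_x:=d_x-x$ differs from $x$, since otherwise this reflection would be a second symmetry of $c$. Hence $f_x$ is blue in $c$.

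Regard colorings as integer-valued functions. Let $\delta_a$ be the indicator function of $\{a\}$, and put $\partial_d u(z)=u(z)-u(z-d)$. Since $c=c^x+\delta_x$ and $c(z-d_x)=c(d_x-z)$, we have
\begin{equation}
\partial_{d_x}c=\delta_x-\delta_{f_x}.
\end{equation}
For distinct $x,y\in V_0$, the identity $\partial_{d_y}\partial_{d_x}c=\partial_{d_x}\partial_{d_y}c$ now reads
$$\delta_x+\delta_{f_x+d_y}+\delta_{y+d_x}+\delta_{f_y}=\delta_y+\delta_{f_y+d_x}+\delta_{x+d_y}+\delta_{f_x}.$$
The point $x$ differs from $y$, $x+d_y$, and $f_x$. Therefore $x=f_y+d_x$, that is, $f_x+f_y=0$. Since $|V_0|\geq 3$, all the $f_x$ are equal to one point $f$, and $2f=0$.

By (1), $c^*=c+\delta_f$ satisfies $\partial_{d_x}c^*=\delta_x-\delta_{f+d_x}=0$. So $c^*$ is invariant under rotation by $d_x=x-f$ for each $x\in V_0$. For $x\in V\sm V_0$ we have $2(x-f)=0$. This completes Step 1.

From now on, we place the origin at $f$.

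\textbf{Step 2.} \textit{There are $x,y\in V\sm\{0\}$ such that the triangle $T=\{0,x,y\}$ is scalene.}

The triangle $\{0,x,y\}$ is isosceles exactly when $y=-x$, $y=2x$, or $x=2y$. If $n=|V\sm\{0\}|$, these relations account for at most $n/2+n$ pairs, which is less than $\binom n2$ when $n\geq 5$. Otherwise $n=4$ and $0\in V$. If all six pairs are accounted for, then $V\sm\{0\}$ is closed under negation and doubling, and no pair is counted twice. This forces $V\sm\{0\}=\{\pm x,\pm 2x\}$ with $4x=-x$. Then $V$ is a regular pentagon, contrary to hypothesis.

\textbf{Step 3.} Let $c'=(c^*)^T$, which equals $c^S$ for $S=T\cap V$. Since $T$ has no symmetry, it suffices to show that every symmetry of $c'$ preserves $T$ and that the red set of $c'$ is balanced.

If $\Lambda$ is infinite, then so is $2\Lambda$. In this case $T$ is the set of $z$ such that $c'(z)\neq c'(z+\la)$ for infinitely many $\la\in 2\Lambda$, so every symmetry of $c'$ preserves $T$. The red set contains the dense set $2\Lambda\sm T$, so it is balanced.

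If $\Lambda$ is finite, it is a regular $m$-gon, and $m\geq 6$ because it contains a scalene triangle. The subgroup $2\Lambda$ has index at most $2$, and $V\cup\{0\}$ generates $\Lambda$, so $V\cup\{0\}$ meets every coset of $2\Lambda$ in $\Lambda$. Hence all of $\Lambda$ is red in $c^*$. Fix a nonzero $\la\in 2\Lambda$, and consider the points $z$ such that $c'(z)$ differs from $c'(z+\la)$ or from $c'(z-\la)$. They form a subset of $\Lambda$, which is nonempty because $T+\la\neq T$. A symmetry of $c'$ preserves this subset. It therefore preserves $\Lambda$, and also the set $T$ of blue points of $\Lambda$. Finally, $T$ does not consist of three consecutive vertices, so each gap in $\Lambda\sm T$ has length at most $3/m\leq 1/2$. Thus the red set is balanced. \qed

\section{Theorem 1: Extending precolorings on $\R^2$}
\subsection{Three types of colorings}
For a coloring $c$ of the plane, let $H(c)$ be the group of isometries $h$ such that $c\circ h$ and $c$ differ at only finitely many points. If $S$ is finite, then $H(c^S)=H(c)$, and this group contains every symmetry of $c^S$.

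\textbf{Lemma 3.1.1.} \textit{For every coloring $c$, the group $H=H(c)$ satisfies at least one of the following.}

\textit{(I) $H$ fixes a point.}

\textit{(II) $H$ contains a nontrivial translation, and in suitable Cartesian coordinates every element of $H$ has the form $(x,y)\mapsto(\pm x+s,\pm y)$.}

\textit{(III) Some $H$-invariant coloring $c_0$ differs from $c$ at only finitely many points.}

\textbf{Proof.} Suppose that $H$ contains no nontrivial translation. Then $H^+=H\cap SE(2)$ consists of rotations. It is abelian, since commutators in $SE(2)$ are translations. If $H^+$ is nontrivial, its elements therefore share a unique fixed point, and $H$ fixes this point because $H^+$ is normal. If $H^+$ is trivial, then $|H|\leq 2$. In both cases (I) holds.

Suppose next that $H$ contains translations $s,t$ generating a group isomorphic to $\Z^2$. (They may be parallel.) Joining each point $z$ to $sz$ and $tz$ turns the plane into a disjoint union of square grids, with only finitely many bichromatic edges in all. So all but finitely many grids are monochromatic, and on each of the others $c$ is constant outside a large square. Hence $c$ differs at finitely many points from a coloring $c_0$ that is invariant under $s$ and $t$.

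If $h\in H$ and $c_0\circ h$ is $s$-invariant, then the set where $c_0\circ h$ and $c_0$ differ is finite and $s$-invariant, hence empty. This shows first that every translation in $H$ preserves $c_0$. It then applies to every $h\in H$, because $hsh^{-1}$ is a translation in $H$. So (III) holds.

In the remaining case, $H$ contains nontrivial translations, and any two of them are rational multiples of each other. Take them to be horizontal. Since $H$ normalizes its translations, each of its elements has the form $(x,y)\mapsto(\pm x+s,\pm y+b)$. If the second coordinate is $y+b$, then the square of this element is a translation with vertical part $2b$, so $b=0$. Applying this to products, we see that all elements with second coordinate $-y+b$ have the same $b$. Moving the horizontal axis makes $b=0$, which gives (II). \qed

\textbf{Lemma 3.1.2.} \textit{Suppose that (II) holds for $c$. Let $u,v$ be distinct points with abscissae $a\leq b$. Then there are a recoloring of $\{u,v\}$ and a Klein group $K$ with the following property: however we go on to recolor finitely many other points with abscissa in $[a,b]$, all symmetries of the result lie in $K$.}

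\textit{In particular, any finite set $V$ with $|V|\geq 2$ can be recolored so that every symmetry fixes at least $|V|-2$ points of $V$.}

\textbf{Proof.} Let $t$ be the vector of a translation in $H$ that points to the right. Only finitely many $z$ satisfy $c(z)\neq c(z+t)$, so the limits $c_\pm(z)=\lim_{n\to\infty}c(z\pm nt)$ exist. They are unaffected by finite changes to $c$. For a finite modification $c'$ of $c$, put $D_\pm=\{z:c'(z)\neq c_\pm(z)\}$. Each point of $D_-$ has the form $z+nt$, where $n\geq 1$ and $z$ is one of the finitely many points with $c'(z)\neq c'(z+t)$. So $D_-$, if nonempty, has a least abscissa $\alpha$. Likewise $D_+$, if nonempty, has a greatest abscissa $\beta$.

Color $u$ opposite to $c_-(u)$ and $v$ opposite to $c_+(v)$. Then $\alpha\leq a$ and $\beta\geq b$, and the further changes allowed in the statement do not alter $\alpha$ or $\beta$. A symmetry $(x,y)\mapsto(x+s,\pm y)$ of the resulting coloring preserves $D_-$, so $s=0$. A symmetry $(x,y)\mapsto(s-x,\pm y)$ exchanges $D_-$ and $D_+$, so $s=\alpha+\beta$. Thus we may take $K$ to have the mirrors $y=0$ and $x=(\alpha+\beta)/2$.

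For the last assertion, take distinct $u,v\in V$ with $u$ leftmost and $v$ rightmost, and apply Lemma 2.1.2(iii) to $V\sm\{u,v\}$. \qed

\subsection{Reduction to finite sets}
\textbf{Definition.} Let $W\subset U$ be finite subsets of the plane. The pair $(U,W)$ is \textit{blocked} if $U\sm S$ has a symmetry for every $S\subset W$.

If $(U,W)$ is blocked, then so are $(U,W')$ for $W'\subset W$ and $(U\sm\{p\},W\sm\{p\})$ for $p\in W$.

\textbf{Theorem 3.2.1.} \textit{If $(U,W)$ is blocked and $W$ is a noncollinear set of six points, then $W$ is a centered pentagon.}

We deduce Theorem 1 from this statement now, and prove the statement in Sections 3.3 and 3.4.

\textbf{Proof of Theorem 1.} We have seen that the extension property fails for a centered pentagon. Any noncollinear set with more than six points has a noncollinear six-point subset that is not a centered pentagon: if our first choice is a centered pentagon, replace its center by a seventh point. So it suffices to treat $|W|=6$. Suppose that every $c^S$ with $S\subset W$ has a symmetry. We apply Lemma 3.1.1 to $c$.

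\textbf{Case (I).} All these symmetries fix a point $o$. By Lemma 2.1.2(ii), any two points of $W\sm\{o\}$ at different distances from $o$ are collinear with $o$. If such a pair exists, then every other point of $W\sm\{o\}$ forms such a pair with one of its members, and $W$ is collinear. Hence $W\sm\{o\}$ lies on a circle centered at $o$. Color it red and apply Proposition 2.2.1. We find that $W\sm\{o\}$ is a regular pentagon, so $W$ is a centered pentagon.

\textbf{Case (II).} By Lemma 3.1.2, some recoloring $c_1$ of $W$ has a symmetry that fixes a set $V$ of four points of $W$. Then $V$ lies on a line $\ell$, and the symmetry is $\tau_\ell$. Choose $p\in W\sm\ell$. No recoloring of $V$ in $c_1^p$ is preserved by $\tau_\ell$. But Lemma 3.1.2, applied to $c_1^p$ and $V$, gives such a recoloring with a symmetry that fixes two points of $\ell$. That symmetry is $\tau_\ell$, a contradiction.

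\textbf{Case (III).} Every symmetry of $c^S$ preserves $c_0$, and hence preserves the finite set on which $c^S$ and $c_0$ differ. Let $U=W\cup\{z:c(z)\neq c_0(z)\}$. As $S$ ranges over the subsets of $W$, this finite set ranges over all $U\sm S'$ with $S'\subset W$. So $(U,W)$ is blocked, and Theorem 3.2.1 applies. \qed

\subsection{The smallest enclosing disc}
Let $U$ be a finite set with at least two points. It lies in a unique smallest closed disc. We write $C$ for the boundary of this disc, $o$ for its center, and $B=U\cap C$. Recall that a disc containing $U$ is the smallest one if and only if the points of $U$ on its boundary form a balanced set. Consequently, if a subset of $U$ contains a balanced subset of $B$, then it has the same smallest disc, and all its symmetries fix $o$.

Call $p\in B$ \textit{essential} if $B\sm\{p\}$ is not balanced, and let $N$ be the set of essential points. An essential point belongs to every balanced subset of $B$. Carath\'eodory's theorem gives such a subset with at most three points, so $|N|\leq 3$. If $p$ is essential, then the smallest disc of $U\sm\{p\}$ has a center different from $o$. Indeed, otherwise its boundary would again be $C$, and $B\sm\{p\}$ would be balanced.

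\textbf{Lemma 3.3.1.} \textit{If $N\neq\emptyset$ and $B$ has a rotational symmetry, then $B$ is an antipodal pair or an equilateral triangle.}

\textbf{Proof.} Each orbit of the rotation in $B$ is balanced, so there is only one orbit. A regular polygon with at least four vertices has no essential point. \qed

\textbf{Proposition 3.3.2.} \textit{Let $(U,W)$ be blocked, with $|U|\geq 2$. Then at least one of the following holds.}

\textit{(a) $W\sm\{o\}$ lies on a circle centered at $o$.}

\textit{(b) Some line $\ell$ through $o$ satisfies $\tau_\ell U=U$ and contains all but at most two points of $W$.}

\textit{(c) $B$ is an equilateral triangle and, with $o$ as the origin, $W\subset B\cup\la B\cup\{o\}$ for some real $\la$ with $0<|\la|<1$.}

\textbf{Proof.} Put $W_0=W\sm(N\cup\{o\})$. To establish (b), it is enough to find a line $\ell$ through $o$ with $\tau_\ell U=U$ and $W_0\subset\ell$. Indeed, $N$ is then $\tau_\ell$-invariant and has at most three points, so at most two of them lie off $\ell$.

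\textbf{Claim.} \textit{Let $K\leq O(2)$. Suppose that, whenever $x,y\in W_0$ lie in different $K$-orbits and $S\subset\{x,y\}$, all symmetries of $U\sm S$ lie in $K$. If $W_0$ meets two $K$-orbits, then (b) holds.}

For such a pair $x,y$, Lemma 2.1.2(ii) gives a set $U\sm S$ with a symmetry that fixes $x$ and $y$. This symmetry is the reflection in a line $\ell$ through $o$, $x$, and $y$, so it also preserves $U$. Any other point of $W_0$ lies in a different orbit from $x$ or from $y$, so by the same argument it lies on $\ell$. This proves the claim.

The hypothesis of the claim holds for $K=O(2)$. Indeed, of two points of $W_0$ at different distances from $o$, at most one lies on $C$, and that one is not essential. So we may assume that $W_0$ lies on a circle centered at $o$. If $W_0\subset C$ or $N=\emptyset$, then (a) holds.

We are left with the case where $N\neq\emptyset$ and $W_0$ is a nonempty set strictly inside $C$. Let $K$ be the stabilizer of $B$ in $O(2)$. For $S\subset W_0$, all symmetries of $U\sm S$ lie in $K$. By the claim, we may assume that $W_0$ lies in a single orbit $Ky$ with $y\in W_0$. By Lemma 2.1.2(i), $y$ lies on a mirror $\ell$ of $K$. If $B$ is an equilateral triangle, then $Ky=\la B$ with $\la$ real, and (c) holds. Otherwise Lemma 3.3.1 shows that $K$ lies in the Klein group at $o$ that contains $\tau_\ell$, so $W_0\subset Ky\subset\ell$. By Lemma 2.1.2(iii), $U$ or $U\sm\{y\}$ has a symmetry that fixes $y$. This symmetry is $\tau_\ell$, so (b) holds. \qed

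We record two facts about the configuration in (c). Identify the plane with $\C$, and put
$$\om=e^{2\pi i/3},\qquad T=\{1,\om,\om^2\},\qquad \Delta=T\cup\la T\cup\{0\},$$
where $\la$ is real and $0<|\la|<1$. The \textit{axes} of $\Delta$ are the three lines joining $0$ to the points of $T$.

\textbf{Lemma 3.3.3.} \textit{(i) Three collinear points of $\Delta$ either lie on an axis, or are two vertices of $T$ and their midpoint, in which case $\la=-1/2$. No four points of $\Delta$ are collinear.}

\textit{(ii) Suppose that a circle with center $z\neq 0$ passes through two points of $T$ and two points of $\la T$. After a rotation preserving $T$, these points are $\om,\om^2,\la\om,\la\om^2$, and $z=-(1+\la)$. If moreover $z\in\Delta$, then $z=\la=-1/2$, which is the midpoint of $\om$ and $\om^2$.}

\textbf{Proof.} (i) A line through $0$ and another point of $\Delta$ is an axis, and it contains exactly three points of $\Delta$. Any other line through three points of $\Delta$ contains a side of one triangle and a vertex of the other. The line $\re z=-1/2$ meets $\la T$ only if $\la=-1/2$, and then in one point. The line $\re z=-\la/2$ does not meet $T$.

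(ii) The perpendicular bisectors of the two chords are axes through $z\neq 0$, so they coincide. We may take this axis to be $\R$. Equating $|z-\om|^2=z^2+z+1$ with $|z-\la\om|^2=z^2+\la z+\la^2$ gives $z=-(1+\la)$. If $z\in\Delta$, then $z$ is $1$ or $\la$, and $z=1$ would give $\la=-2$. \qed

\subsection{Completing the proof of Theorem 1}
Throughout this subsection, $(U,W)$ is blocked and $W$ is a noncollinear set of six points. The next three lemmas deal with the three alternatives of Proposition 3.3.2, and together they prove Theorem 3.2.1. Each proof deletes one point $p\in W$ and applies the proposition again, to $U'=U\sm\{p\}$. We use primes for the objects and alternatives attached to $U'$, and put $W'=W\sm\{p\}$.

\textbf{Lemma 3.4.1.} \textit{No four points of $W$ are collinear. In particular, (b) does not hold.}

\textbf{Proof.} Suppose that $V\subset W$ consists of four points on a line $\ell$, and choose $p\in W\sm\ell$. Both $(U,V)$ and $(U',V)$ are blocked. Alternatives (a) and (c) allow at most three collinear points, so both pairs satisfy (b). In each case the line in (b) contains two points of $V$, so it is $\ell$. Thus $\tau_\ell$ preserves both $U$ and $U\sm\{p\}$, which is impossible since $p\notin\ell$. \qed

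\textbf{Lemma 3.4.2.} \textit{If (a) holds, then $W$ is a centered pentagon.}

\textbf{Proof.} Put $V=W\sm\{o\}$. We first show that no point of $V$ is essential. Suppose that $p\in V$ is essential. Then $V\subset C$ and $o'\neq o$. The set $W'\cap C$ has at least four points and lies in an open semicircle, so it contains no antipodal pair. Apply Proposition 3.3.2 to $(U',W')$.

Under (a$'$), three points of $C$ would be equidistant from $o'$, forcing $o'=o$. Under (b$'$), three points of $W'\subset C\cup\{o\}$ would be collinear, so two of them would be antipodal on $C$. Under (c$'$), the point $o'$ is interior to the triangle $B'\subset U$, so $o'\notin C$. Since $o\neq o'$, the circle $C$ contains at most two vertices of each of the two triangles centered at $o'$. Hence $W'$ consists of $o$ and two vertices of each triangle. By Lemma 3.3.3(ii), $o$ is the midpoint of two of these vertices, and we again have an antipodal pair. So no point of $V$ is essential.

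Now suppose that $V$ is not a regular pentagon. Apply Proposition 2.2.1 to the coloring that $U$ induces on the circle containing $V$. We obtain $S\subset V$ such that $U\sm S$ has no symmetry fixing $o$. On the other hand, $B\sm S$ is balanced. This is clear if $V$ lies strictly inside $C$. If $V\subset C$, it follows from the previous paragraph when $|S|\leq 1$, and from the last clause of the proposition otherwise. So every symmetry of $U\sm S$ fixes $o$, and $U\sm S$ has no symmetry at all. This is a contradiction. Hence $V$ is a regular pentagon and $o\in W$. \qed

\textbf{Lemma 3.4.3.} \textit{Alternative (c) does not hold.}

\textbf{Proof.} Suppose that it does. Choose coordinates so that $B=T$. Then $U$ lies in the closed unit disc, and $W$ is $\Delta$ with one point omitted.

Write $\la T=\{q_1,q_2,q_3\}$ with $q_1,q_2\in W$. Choose $S\subset\{q_1,q_2\}$ so that, in the coloring given by $U\sm S$, the points $q_2$ and $q_3$ have one color and $q_1$ has the other. A symmetry of $U\sm S$ preserves $T$, so it must be the reflection in the axis through $q_1$. This reflection therefore preserves $U\sm\la T$. The same holds for $q_2$, so $U\sm\la T$ is invariant under all symmetries of $T$.

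Choose $p\in W\cap T$ such that the two points of $\la T$ off the axis through $p$ belong to $W$. (If the omitted point is in $\la T$, take $p$ on its axis.) After applying a symmetry of $T$, we may assume that $p=1$ and $\om\in W$. Then $U'$ is symmetric about the real axis, so $o'$ is real. Since $p$ is essential, $o'\neq 0$. The set $W'$ contains $\om,\la\om,\la\om^2$, and at least one of the real points $0,\la$. We apply Proposition 3.3.2 to $(U',W')$ and show that
\begin{equation}
o'=\la=-1/2.
\end{equation}

Under (a$'$), a circle centered at $o'$ passes through $\om,\la\om,\la\om^2$, and by symmetry through $\om^2$. So $o'=-(1+\la)$ by Lemma 3.3.3(ii). This circle does not contain $\la$, since $o'\neq 0$. It does not contain $0$, since $|o'|=|o'-\om|$ would give $o'=-1$ and $\la=0$. Hence $o'$ is itself a point of $W'$, and Lemma 3.3.3(ii) gives (2).

Under (b$'$), some line through $o'$ contains three points of $W'$. It is not the real axis, which contains at most two, and the other axes of $\Delta$ miss $o'$. By Lemma 3.3.3(i), $\la=-1/2$ and the line passes through $\om$ and $\om^2$. This gives (2).

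Under (c$'$), the triangle $B'$ is symmetric about the real axis. So each nonreal point of $W'$ is joined to $o'$ by a line at $60^\circ$ to that axis. For the point $\om$ this forces $o'\in\{0,-1\}$, and for $\la\om$ it forces $o'\in\{0,-\la\}$. As $o'\neq 0$ and $\la\neq 1$, this alternative cannot occur. So (2) holds.

Now put $q=\la\om=\frac14-\frac{\sqrt3}{4}i\in W'$. The points $q,\om,\om^2$ all lie at distance $\sqrt3/2$ from $o'$, and $o'$ is the midpoint of $\om$ and $\om^2$. So either $q$ lies strictly inside $C'$, or $\{\om,\om^2\}$ is a balanced subset of $B'$. In both cases $U'\sm\{q\}$ has a symmetry $g$ that fixes $o'$.

The images of $\om$ and $\om^2$ under $g$ are points $o'\pm v$ of the unit disc with $|v|^2=3/4$. Since $|o'\pm v|^2=1\mp\re v$, we get $\re v=0$. So $g$ preserves $\{\om,\om^2\}$. It is therefore the reflection in the real axis, the reflection in the line $\re z=-1/2$, or their product. But then $g$ sends $\bar q\in U'\sm\{q\}$ either to $q$ or to a point with real part $-5/4$. Neither lies in $U'\sm\{q\}$, a contradiction. \qed

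This proves Theorem 3.2.1, and with it Theorem 1.

\section{Orientation-preserving isometries: a proof of Theorem 2}
\textbf{Proof of Theorem 2.} Every subset of the vertex set of an equilateral triangle is preserved by a nontrivial rotation, so $\ext_D(\R^2,SE(2))\geq 4$. For the upper bound, suppose that $|W|=4$ and that every $c^S$ with $S\subset W$ has a symmetry in $SE(2)$. We apply Lemma 3.1.1.

In case (I), let $o$ be the fixed point and take $x\in W\sm\{o\}$. Both $c$ and $c^x$ are preserved by nontrivial rotations about $o$, contrary to Lemma 2.1.1. In case (II), Lemma 3.1.2 gives a recoloring whose symmetries all fix two points, so none of them lies in $SE(2)$.

In case (III), we obtain as before a finite set $U\supset W$ such that every $U\sm S$ with $S\subset W$ has a symmetry in $SE(2)$. In particular, $U$ has a rotational symmetry about $o$. If some $x\in W$ were neither essential nor equal to $o$, then $U\sm\{x\}$ would also have one, contrary to Lemma 2.1.1. So $W\subset N\cup\{o\}$, and by Lemma 3.3.1, $B$ is an antipodal pair or an equilateral triangle. Since $|W|=4$, the set $B$ is a triangle and $W=B\cup\{o\}$.

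Delete a vertex $p$ of $B$. The same argument, applied to $U'=U\sm\{p\}$, shows that $W\sm\{p\}\subset B'\cup\{o'\}$, where $B'$ is an antipodal pair or an equilateral triangle centered at $o'$. But $W\sm\{p\}$ is a triangle with a $120^\circ$ angle at $o$. This forces $o'=o$, which is impossible because $p$ is essential. \qed

\section{Replacement numbers and the sphere: proofs of Theorems 3 and 4}
\subsection{The replacement number of $\R^2$}
\textbf{Proof of Theorem 3 for the plane.} A coloring with at most two red points has a symmetry, so $R(\R^2,E(2))\geq 3$. Now let $c$ be any coloring, and apply Lemma 3.1.1.

In case (I), choose two points other than the fixed point $o$, at different distances from $o$ and not collinear with it, and use Lemma 2.1.2(ii). In case (II), apply Lemma 3.1.2 to two points with different abscissae. Then apply Lemma 2.1.2(i) to a point of the strip between them that lies on neither mirror of $K$. In case (III), switch the colors of the vertices of a scalene triangle whose interior contains $\{z:c(z)\neq c_0(z)\}$. A symmetry of the result would preserve the set on which it differs from $c_0$, and hence the convex hull of that set, which is the triangle. So three changes always suffice. \qed

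\subsection{Higher dimensions}
We use the axiom of choice, and the theorem of de Groot and Dekker [4] that $SO(3)$ contains a free group of rank $\cc$. The construction below extends that of [6, Theorem 4]. It is also closely related to Mycielski's construction [7] of sets that are congruent to all their countable modifications.

\textbf{Proposition 5.2.1.} \textit{Let $X$ be $\R^n$ or $S^{n-1}$ with $n\geq 3$, and let $SO(3)$ act on the first three coordinates. Let $\mathcal S$ be a family of at most $\cc$ subsets of $X$, each of cardinality less than $\cc$. Then there is a coloring $c$ of $X$ such that $c^S$ has a symmetry in $SO(3)$ for every $S\in\mathcal S$.}

\textbf{Proof.} Let $\Phi\leq SO(3)$ be free on a basis of cardinality $\cc$. If $x\in X$ is not fixed by all of $SO(3)$, then its stabilizer in $\Phi$ is abelian, hence cyclic. So there is a finite set $L(x)$ of basis elements such that every reduced word fixing $x$ uses only letters from $L(x)$. For the other points, put $L(x)=\emptyset$. Well-order $\mathcal S$ so that each member has fewer than $\cc$ predecessors. By recursion, choose distinct basis elements $g_S\notin\bigcup_{x\in S}L(x)$ for $S\in\mathcal S$. This is possible because fewer than $\cc$ letters are excluded at each step.

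Form a multigraph on $X$ with an edge labeled $S$ from $x$ to $g_Sx$, for each $x\in X$ and $S\in\mathcal S$. Call an edge labeled $S$ \textit{marked} if exactly one of its ends lies in $S$. Suppose that a marked edge labeled $S$ lies on a cycle, and let $x$ be its end in $S$. Then $g_S$ moves $x$. Reading the cycle from $x$ gives a reduced word that fixes $x$ and involves $g_S$. Hence $g_S\in L(x)$, contrary to its choice.

So no marked edge lies on a cycle. Choose a base point in each component, and let $c(x)$ be the parity of the number of marked edges on a path from the base point to $x$. This is well defined, and the bichromatic edges are exactly the marked ones. Therefore $c^S(g_Sx)=c^S(x)$ for all $x\in X$ and $S\in\mathcal S$. \qed

\textbf{Proof of Theorem 3 for $n\geq 3$.} There are only $\cc$ countable subsets of $\R^n$. Apply Proposition 5.2.1 to this family. \qed

\textbf{Proof of Theorem 4.} If $2^{|W|}\leq\cc$, apply Proposition 5.2.1 to the family of all subsets of $W$. It shows that $P(W,\Gamma)$ fails.

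Now suppose that $\kappa=|W|$ satisfies $2^\kappa>\cc$, so that $\kappa$ is infinite. Fix a precoloring of $S^2\sm W$. Three distinct points of $S^2$ span at least a plane, so at most two elements of $O(3)$ take prescribed values on them. Call a nonidentity $g\in\Gamma$ \textit{close} if it maps at least three points of $W$ into $W$. There are at most $\kappa$ close elements. At most one of them moves fewer than $\kappa$ points of $W$, since two such elements would have three common fixed points. By hypothesis, even this exceptional element moves some point of $W$.

List the close elements as $g_\alpha$ for $\alpha<\mu$, where $\mu\leq\kappa$, with the exceptional one first if it exists. We proceed by recursion on $\alpha<\kappa$. If $\alpha<\mu$, choose $x_\alpha\in W$ moved by $g_\alpha$ such that neither $x_\alpha$ nor $g_\alpha x_\alpha$ has been used. Color $x_\alpha$, and also $g_\alpha x_\alpha$ if it lies in $W$, so that these two points have different colors. Then, whether or not $\alpha<\mu$, reserve a further unused point $y_\alpha\in W$. Fewer than $\kappa$ points are used before each step, so these choices are possible.

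The reserved points can be colored freely. We thus obtain at least $2^\kappa$ extensions that are preserved by no close element. Any other nonidentity $g\in\Gamma$ maps all but at most two points of $W$ into the precolored set, so it preserves at most four extensions. Such elements therefore rule out at most $\cc<2^\kappa$ extensions, and some extension is distinguishing. \qed

\section{Open questions}
Theorem 1 decides $P(W,E(2))$ for all sets with at least six points. Among five-point sets, the property fails for subsets of a centered pentagon and for a square together with its center.

\textbf{Question 6.1.} Does $P(W,E(2))$ hold for every other noncollinear set of five points?

The colorings of Proposition 5.2.1 are built with the axiom of choice, so a restricted form of Lombardi's replacement conjecture may survive.

\textbf{Question 6.2.} For $n\geq 3$, is there an $m$ such that every Borel coloring of $\R^n$ can be made distinguishing by changing at most $m$ points?

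\end{document}
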